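\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the maximal estimate for Weyl sums on $\mathbb{T}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximal estimate of Miao, Yuan and Zhao for quadratic Weyl sums on $\T^d$. The supremum over all times with the same Dirichlet denominator is dominated by a product of Hardy--Littlewood maximal functions, and it then remains to sum over the denominator. The only exponential sum estimate used is the bound for a geometric progression. The argument also covers rational lines. As an application, we find the exact order of the $L^p$ norm of the maximal function for every $p\ge1$.
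\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{105mm}
\small
{\bf Key Words:} Weyl sums; Periodic Schr\"odinger equation; Hardy--Littlewood maximal function; Large values.\\
{\bf AMS Classification:} 42B25, 11L15, 35Q41.
\end{minipage}
\end{center}

\section{Introduction}

Write $e(z)=e^{2\pi iz}$. This paper concerns a special case of the inequality
\begin{equation}\label{general}
\Big\|\sup_{0<t<1}|u(x,t)|\Big\|_{L^p(\T^d)}\lesssim N^{s}\|u(\cdot,0)\|_{L^2(\T^d)},
\end{equation}
where
\[
u(x,t)=\sum_{n\in\Z^d\cap[-N,N]^d}a_n\,e(n\cdot x+|n|^2t)
\]
solves the periodic Schr\"odinger equation $2\pi i\,\partial_tu=\Delta u$.

Such inequalities come from Carleson's question \cite{Car} of how much Sobolev regularity makes a solution converge almost everywhere to its initial datum. On $\R^d$ the threshold is $\frac{d}{2(d+1)}$. This is due to Carleson and to Dahlberg and Kenig \cite{DK} for $d=1$, and to Bourgain \cite{B16}, Du, Guth and Li \cite{DGL}, and Du and Zhang \cite{DZ} for $d\ge2$.

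On $\T^d$, Strichartz estimates give \eqref{general} for $p=2$ and $s>\frac d{d+2}$; see Moyua and Vega \cite{MV} and Compaan, Luc\`a and Staffilani \cite{CLS}. Cen, Gao and Zhang \cite{CGZ} recently showed that this exponent cannot be lowered when $d\ge2$; see also Gottlieb Fenves and Tan \cite{FT}.

The Weyl sums, in which all coefficients equal $1$, do obey the Euclidean exponent. Put
\[
S(y,t)=\sum_{n=1}^Ne(ny+n^2t),\qquad \omega_N(x,t)=\prod_{j=1}^dS(x_j,t),
\]
and
\[
W(x)=\sup_{0<t<1}|\omega_N(x,t)|,\qquad p_c=\frac{2(d+1)}d .
\]
For $d=1$, Barron \cite{Bar} proved $\|W\|_4\lesssim_\epsilon N^{3/4+\epsilon}$ by induction on scales, and Baker \cite{Bak} found the exact order of $\|W\|_p$ from major arc asymptotics. The case $d\ge2$ is the main theorem of Miao, Yuan and Zhao, and our purpose is to simplify its proof.

\begin{thm}[{\cite[Theorem 1.1]{MYZ}}]\label{main}
Let $d\ge1$. Suppose that $1\le p\le p_c$ and $s_p>\frac d{2(d+1)}$, or that $p\ge p_c$ and $s_p>\frac d2-\frac dp$. Then
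\[
\Big\|\sup_{0<t<1}|\omega_N(x,t)|\Big\|_{L^p(\T^d)}\lesssim N^{\frac d2+s_p}.
\]
\end{thm}

We know of two earlier proofs. Both first show that a point where the Weyl sums are large lies near a rational point, and then integrate over neighbourhoods of the rationals. The proof in the body of \cite{MYZ} uses induction on $d$, a case distinction on the sizes of the $d$ factors, Bourgain's major arc bound \cite{B93}, and two lemmas of Schmidt \cite{Sch}. Barron's proof, in the appendix to \cite{MYZ}, uses Vaughan's asymptotic formula for $S$ with its sharp error term \cite{V2}, bounds for Gauss sums and oscillatory integrals, and a dyadic decomposition into level sets.

Our proof does not locate the large values, and it needs none of these tools. Squaring out bounds $|S(y,t)|^2$ by the sum of a fixed positive function along an arithmetic progression with difference $2t$. Write $2t=\frac aq+\beta$ by Dirichlet's theorem. The part $\frac aq$ averages the function over translations by multiples of $\frac1q$, and the result $K_q$ does not depend on $a$. The part $\beta$ averages $K_q$ over an interval containing $2y$. Hence
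\[
|S(y,t)|^2\lesssim N\,\M K_q(2y),
\]
where $\M$ is the Hardy--Littlewood maximal operator. The right side depends on $t$ only through $q$. For each $q$ the integral over $\T^d$ therefore factors, and summing over $q$ gives the theorem.

\begin{remark}
Several steps are old. Lemma \ref{square} is Weyl differencing in symmetric form. It is essentially the quadratic case of \cite[Lemma 10D]{Sch}, which is quoted in \cite{MYZ}, and the identity behind it is the periodic Wigner representation described in \cite{BKNO}. Working with $q$ consecutive terms at a time, and the spacing argument in Lemma \ref{norm}, come from the usual proof of Weyl's inequality \cite[Chapter 2]{V1}. The arguments of \cite{Bak,MYZ} also end with a harmonic sum over $q$. The step that we have not seen elsewhere is the passage to the maximal function in Lemma \ref{dom}.
\end{remark}

The same lemmas give the estimate along rational lines, whose one-dimensional form is due to Baker, Chen and Shparlinski \cite{BCS}.

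\begin{thm}[{\cite[Theorem 1.3]{MYZ}}]\label{lines}
For $r\in\mathbb Q^d$, Theorem \ref{main} remains true with $\omega_N(x-rt,t)$ in place of $\omega_N(x,t)$, with a constant that also depends on $r$.
\end{thm}

\subsection{Applications: large values and the exact order}

With a little more care the method loses nothing.

\begin{prop}\label{large}
Let $N$ be sufficiently large in terms of $d$. For every $\lambda>0$,
\[
|\{x\in\T^d:W(x)\ge\lambda\}|\lesssim\min\big(1,N^{d+2}\lambda^{-p_c}\big),
\]
and the two sides are comparable when $\lambda\le4^{-d}N^d$.
\end{prop}

\begin{cor}\label{exact}
For such $N$,
\[
\|W\|_{L^p(\T^d)}\sim
\begin{cases}
N^{\frac d2+\frac d{2(d+1)}},&1\le p<p_c,\\
N^{\frac d2+\frac d{2(d+1)}}(\log N)^{1/p_c},&p=p_c,\\
N^{d-\frac dp},&p_c<p<\infty.
\end{cases}
\]
\end{cor}

For $d=1$ the corollary is Baker's theorem \cite{Bak}. For $d\ge2$, Barron \cite[Proposition A.4]{MYZ} obtained the upper bound of Proposition \ref{large} with an extra factor $(\log N)^{d-1}$, which gives $(\log N)^{d/p_c}$ at $p=p_c$.

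\subsection{Notation}

Throughout, $N\ge2$ is an integer, $\T=\R/\Z$, and $\|z\|$ is the distance from $z$ to $\Z$. A norm with a subscript is a Lebesgue norm on $\T$ or $\T^d$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $d$ and on the exponents, but not on $N$, $q$ or $\lambda$.

Section \ref{proof} contains the whole proof of Theorems \ref{main} and \ref{lines}. Section \ref{app} is needed only for the applications.

\section{Proof of Theorem \ref{main} and Theorem \ref{lines}}\label{proof}

\subsection{Preliminaries}

We quote two textbook facts.

\emph{Dirichlet's theorem} \cite[Lemma 2.1]{V1}. Every real $\theta$ can be written as $\frac aq+\beta$, where $a,q$ are coprime integers, $1\le q\le N$ and $|\beta|\le\frac1{qN}$.

\emph{The Hardy--Littlewood maximal theorem} \cite[Chapter I, \S13]{Z}. For a continuous $1$-periodic function $g$, let
\[
\M g(y)=\sup_{h\in\R}\int_0^1|g(y+sh)|\,ds .
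\]
Then $\|\M g\|_\sigma\lesssim\|g\|_\sigma$ for $1<\sigma\le\infty$.

For $1\le q\le N$, define
\[
K(z)=\min\big(N,\|z\|^{-1}\big),\qquad K_q(z)=\frac1q\sum_{b=1}^qK\Big(z+\frac bq\Big).
\]

\begin{lemma}\label{square}
For all real $y$ and $t$, we have $|S(y,t)|^2\le\sum_{k=2}^{2N}K(2y+2kt)$.
\end{lemma}

\begin{proof}
Expand the square:
\[
|S(y,t)|^2=\sum_{m,n=1}^Ne\big((m-n)(y+(m+n)t)\big).
\]
The terms with $m+n=k$ form a geometric progression of length at most $N$ and ratio $e(2y+2kt)$. Their sum has modulus at most $K(2y+2kt)$.
\end{proof}

\begin{lemma}\label{dom}
For every real $\theta$ there is an integer $q\in[1,N]$ such that
\[
\sum_{|k|\le L}K(y+k\theta)\le6L\,\M K_q(y)\qquad\text{for all }y\in\R\text{ and }L\ge N.
\]
\end{lemma}

\begin{proof}
Write $\theta=\frac aq+\beta$ as in Dirichlet's theorem. The function $1/K(z)=\max(\frac1N,\|z\|)$ is $1$-Lipschitz and at least $\frac1N$, so $K(z)\le2K(z')$ whenever $|z-z'|\le\frac1N$. Since $q|\beta|\le\frac1N$, it follows that
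\[
K(y+k\theta)\le\frac2q\int_k^{k+q}K\Big(y+\frac{ka}q+v\beta\Big)\,dv .
\]
Sum this over $|k|\le L$. For a given $v$, the integers $k$ with $k\le v<k+q$ are $q$ consecutive integers, so $ka$ takes each residue modulo $q$ once. Therefore
\[
\sum_{|k|\le L}K(y+k\theta)\le2\int_{-L}^{2L}K_q(y+v\beta)\,dv\le6L\,\M K_q(y),
\]
where in the last step we split the integral at $v=0$.
\end{proof}

\begin{lemma}\label{norm}
For $1<\sigma\le\infty$, we have $\|K_q\|_\sigma\lesssim(N/q)^{1-1/\sigma}+\log N$.
\end{lemma}

\begin{proof}
The $q$ points $z+\frac bq$ are equally spaced on $\T$. The one nearest to $0$ is at distance $\|qz\|/q$, and the $i$-th nearest of the others is at distance at least $\frac i{2q}$. Thus
\[
K_q(z)\le\min\Big(\frac Nq,\frac1{\|qz\|}\Big)+\sum_{1\le i<q}\frac2i .
\]
The sum is $O(\log N)$, which settles $\sigma=\infty$. For finite $\sigma$, use also that $z\mapsto qz$ preserves measure on $\T$ and that $\int_0^\infty\min(A,z^{-1})^\sigma\,dz=\frac\sigma{\sigma-1}A^{\sigma-1}$.
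\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Apply Lemma \ref{square}, and then Lemma \ref{dom} with $\theta=2t$ and $L=2N$. For each $t$ we obtain an integer $q=q(t)\in[1,N]$ such that
\begin{equation}\label{pointwise}
|\omega_N(x,t)|^2\lesssim N^d\prod_{j=1}^d\M K_q(2x_j)\qquad\text{for all }x\in\T^d .
\end{equation}
Raise this to the power $\sigma=\frac{p_c}2=1+\frac1d$, bound the supremum over $t$ by the sum over $q$, and integrate in $x$. The maximal theorem and Lemma \ref{norm} give
\begin{align*}
\int_{\T^d}W^{p_c}&\lesssim N^{d+1}\sum_{q=1}^N\|\M K_q\|_\sigma^{d+1}\\
&\lesssim N^{d+1}\sum_{q=1}^N\Big(\frac Nq+(\log N)^{d+1}\Big)\lesssim N^{d+2}(\log N)^{d+1}.
\end{align*}
Since $\frac{d+2}{p_c}=\frac d2+\frac d{2(d+1)}$, this proves the theorem for $p=p_c$, and H\"older's inequality gives it for $p<p_c$. For $p>p_c$, the trivial bound $W\le N^d$ yields
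\[
\|W\|_p\le N^{d(1-p_c/p)}\|W\|_{p_c}^{p_c/p}\lesssim N^{d-\frac dp}(\log N)^{\frac{d+1}p}.
\]
The theorem follows. \qed

\begin{remark}
The maximal theorem is only a convenience here. If $|h|\le1/(2K(y))$, then $K\le2K(y)$ between $y$ and $y+h$. Otherwise the mean of $K$ over that interval is at most $(1+|h|^{-1})\|K\|_1\lesssim K(y)\log N$. Averaging over translates gives $\M K_q\lesssim K_q\log N$, which suffices for Theorem \ref{main}. In this form Lemma \ref{dom} becomes a pointwise bound of the same kind as \cite[Lemma 9D]{Sch}.
\end{remark}

\subsection{Proof of Theorem \ref{lines}}

Choose a positive integer $\ell$ with $\ell r\in\Z^d$, and put $\theta=2t/\ell$ and $L=\ell(2+|r|)N$. By Lemma \ref{square},
\[
|S(x_j-r_jt,t)|^2\le\sum_{k=2}^{2N}K\big(2x_j+(\ell k-\ell r_j)\theta\big)\le\sum_{|k|\le L}K(2x_j+k\theta).
\]
Lemma \ref{dom} now gives \eqref{pointwise} for $\omega_N(x-rt,t)$, with a constant depending on $r$. The rest of Subsection \ref{mainproof} is unchanged. \qed

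\section{Large values of the maximal function}\label{app}

We prove the two halves of Proposition \ref{large}, and then Corollary \ref{exact}. Put $Q=N^{d/(d+1)}$. It is convenient to describe the level $\lambda$ by a parameter $R$:
\begin{equation}\label{param}
\text{if }\lambda\sim(N^2/R)^{d/2},\quad\text{then}\quad N^{d+2}\lambda^{-p_c}\sim R^{d+1}N^{-d}=(R/Q)^{d+1}.
\end{equation}

\subsection{Upper bound}

Let $1\le R\le Q$ and $\sigma=1+\frac1{2d}$. Since $N/R\ge N^{1/(d+1)}$, the logarithm in Lemma \ref{norm} can be absorbed, and we get
\begin{equation}\label{nolog}
\|K_q\|_\infty\lesssim N/R\quad(q>R),\qquad \|K_q\|_\sigma^{d\sigma}\lesssim(N/q)^{1/2}\quad(q\le R).
\end{equation}
By \eqref{pointwise} and the first of these bounds, there is $C_0=C_0(d)\ge1$ such that $|\omega_N(x,t)|\le C_0(N^2/R)^{d/2}$ whenever $q(t)>R$.

Given $\lambda>0$, define $R$ by $\lambda=2C_0(N^2/R)^{d/2}$. If $R<1$, the set $\{W\ge\lambda\}$ is empty. If $R>Q$, the desired bound is trivial by \eqref{param}. In the remaining case, $W(x)\ge\lambda$ and \eqref{pointwise} force
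\[
\prod_{j=1}^d\M K_q(2x_j)\gtrsim(N/R)^d\qquad\text{for some }q\le R.
\]
By Chebyshev's inequality in $L^\sigma$, the maximal theorem and \eqref{nolog},
\[
|\{W\ge\lambda\}|\lesssim\Big(\frac RN\Big)^{d+\frac12}\sum_{q\le R}\Big(\frac Nq\Big)^{\frac12}\lesssim R^{d+1}N^{-d}.
\]
In view of \eqref{param}, this is the upper bound in Proposition \ref{large}.

\subsection{Lower bound}

We adapt the construction of \cite[Section 4]{MYZ}, which follows Bourgain \cite{B16} and Pierce \cite{P}, and carry it out at every scale $R\in[1,Q]$.

Let $q\le Q$. The sequence $c(n)=e(\frac{n^2}{4q})$ has period $2q$, and
\[
\sum_{n\bmod2q}c(n+h)\overline{c(n)}=c(h)\sum_{n\bmod2q}e\Big(\frac{nh}{2q}\Big)=0\qquad\text{unless }2q\mid h.
\]
Hence every coefficient in the expansion $c(n)=\sum_{k\bmod2q}g_k\,e(-\frac{kn}{2q})$ has modulus $(2q)^{-1/2}$. Inserting the expansion into $S$ gives the classical Talbot identity
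\[
S\Big(y,\frac1{4q}\Big)=\sum_{k\bmod2q}g_k\,S\Big(y-\frac k{2q},0\Big),\qquad\text{where}\quad|S(z,0)|=\Big|\frac{\sin\pi Nz}{\sin\pi z}\Big|.
\]
Suppose that $|y-\frac bq|\le\frac1{2N}$ for an integer $b$, and that $N$ is so large that $2Q\le N$. Then $|S(y-\frac k{2q},0)|$ is at least $2N/\pi$ for $k=2b$, and at most $2q/|i|$ for $k=2b+i$ with $0<|i|\le q$. So for large $N$,
\[
\Big|S\Big(y,\frac1{4q}\Big)\Big|\ge\frac1{\sqrt{2q}}\Big(\frac{2N}\pi-O(Q\log N)\Big)\ge\frac N{4\sqrt q}.
\]

Now let $1\le R\le Q$ and $\lambda=4^{-d}(N^2/R)^{d/2}$. We have shown that $W\ge\lambda$ on every cube of side $\frac1N$ centred at a point of
\[
P_R=\{b/q:\ b\in\Z^d,\ 1\le q\le R\}\subset\T^d.
\]
It remains to find many disjoint such cubes. We measure distance on $\T^d$ in the maximum norm.

Dirichlet's simultaneous approximation theorem \cite[Chapter XI]{HW} states that for $x\in\T^d$ and an integer $m\ge1$ there is an integer $q\in[1,m^d]$ with $\max_j\|qx_j\|\le1/m$. Taking $m=\lfloor R^{1/d}\rfloor$, we see that every $x$ satisfies $\max_j\|qx_j\|\le2R^{-1/d}$ for some $q\le R$. For a fixed $q$ this condition defines a set of measure at most $4^d/R$, so the denominators $q\le4^{-d}R/2$ account for at most half of $\T^d$. Every other $x$ lies within $\rho=4^{d+1}R^{-1-1/d}$ of $P_R$.

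Let $A$ be a maximal $\rho$-separated subset of $P_R$. At least half of $\T^d$ lies within $2\rho$ of $A$, so $\#A\gtrsim\rho^{-d}\sim R^{d+1}$. Since $R\le Q$, we have $\rho>\frac1N$, and the cubes centred at the points of $A$ are disjoint. Therefore
\[
|\{W\ge\lambda\}|\gtrsim R^{d+1}N^{-d}.
\]
By \eqref{param}, this is the required lower bound for $4^{-d}(N^2/Q)^{d/2}\le\lambda\le4^{-d}N^d$. For smaller $\lambda$ it follows from the case $R=Q$. Proposition \ref{large} is proved. \qed

\subsection{Proof of Corollary \ref{exact}}

Let $\Lambda=N^{\frac d2+\frac d{2(d+1)}}$, so that $\Lambda^{p_c}=N^{d+2}$. By Proposition \ref{large},
\[
\|W\|_p^p=p\int_0^{N^d}\lambda^{p-1}|\{W\ge\lambda\}|\,d\lambda\sim\Lambda^p+N^{d+2}\int_\Lambda^{N^d}\lambda^{p-p_c-1}\,d\lambda .
\]
For the lower bound here, restrict to $\lambda\le4^{-d}N^d$ and rescale $\lambda$ by $4^d$. Since $N^d/\Lambda$ is a fixed positive power of $N$, the right side is comparable to $\Lambda^p$ if $p<p_c$, to $N^{d+2}\log N$ if $p=p_c$, and to $N^{dp-d}$ if $p>p_c$. \qed

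\begin{thebibliography}{99}

\bibitem{Bak} R. Baker, \emph{$L^p$ maximal estimates for quadratic Weyl sums}, Acta Math. Hungar. 165 (2021), 316--325.

\bibitem{BCS} R. C. Baker, C. Chen and I. E. Shparlinski, \emph{Bounds on the norms of maximal operators on Weyl sums}, arXiv:2107.13674.

\bibitem{Bar} A. Barron, \emph{An $L^4$ maximal estimate for quadratic Weyl sums}, Int. Math. Res. Not. IMRN (2022), 17305--17332.

\bibitem{BKNO} J. Bennett, V. Kova\v c, S. Nakamura and I. Oliveira, \emph{Rectangles, triangles and Schr\"odinger waves}, arXiv:2606.30178.

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B16} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016), 393--396.

\bibitem{Car} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. 779, Springer, 1980, 5--45.

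\bibitem{CGZ} X. Cen, X. Gao and J. Zhang, \emph{A sharp regularity threshold for Schr\"odinger maximal estimates on standard tori}, arXiv:2609.29047.

\bibitem{CLS} E. Compaan, R. Luc\`a and G. Staffilani, \emph{Pointwise convergence of the Schr\"odinger flow}, Int. Math. Res. Not. IMRN (2021), 596--647.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. 908, Springer, 1982, 205--209.

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. 186 (2017), 607--640.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{FT} I. Gottlieb Fenves and J. Tan, \emph{Sharp lower bounds for the periodic maximal Schr\"odinger operator in higher dimensions}, arXiv:2609.32090.

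\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{MYZ} C. Miao, J. Yuan and T. Zhao, \emph{Maximal estimates for Weyl sums on $\T^d$} (with an appendix by A. Barron), arXiv:2201.12840.

\bibitem{MV} A. Moyua and L. Vega, \emph{Bounds for the maximal function associated to periodic solutions of one-dimensional dispersive equations}, Bull. Lond. Math. Soc. 40 (2008), 117--128.

\bibitem{P} L. B. Pierce, \emph{On Bourgain's counterexample for the Schr\"odinger maximal function}, Q. J. Math. 71 (2020), 1309--1344.

\bibitem{Sch} W. M. Schmidt, \emph{Small Fractional Parts of Polynomials}, CBMS Regional Conf. Ser. in Math. 32, Amer. Math. Soc., 1977.

\bibitem{V1} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{V2} R. C. Vaughan, \emph{On generating functions in additive number theory, I}, in Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge University Press, 2009, 436--448.

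\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
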